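\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The gradient condition for Gibbs measures]
{The dynamical part of the Green--Kubo formula and the gradient condition for Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

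\begin{abstract}
For a reversible particle system with a conserved quantity, the Green--Kubo formula expresses the bulk diffusion coefficient as a static average plus a dynamical part. Sasada proved that the dynamical part vanishes only under the gradient condition, provided that the equilibrium measure is a product measure whose marginal has a separable $L^2$ space. We prove this for every translation invariant Gibbs measure with an absolutely summable potential, on an arbitrary spin space, in every dimension and without any mixing assumption. The underlying static estimate is quantitative. We also treat unbounded potentials of finite range, and we show that the result fails for a one-dependent measure which is not Gibbs.

As an application, we consider the Ising lattice gas in dimension $d\ge2$ with non-zero coupling. We prove that no non-trivial reversible exchange dynamics of finite range satisfies the gradient condition. Hence the dynamical part is non-zero for every choice of the rates and at every finite temperature.
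\end{abstract}

\maketitle

\section{Introduction}

The bulk diffusion coefficient $D$ of a reversible particle system is the sum of a static average $D^s$ and a dynamical part, given by the time integral of current correlations in the Green--Kubo formula \cite[Part II, Section 2.2]{Sp}. The dynamical part is absent when the current is the discrete divergence of local functions, which is the gradient condition. Sasada \cite{Sa} asked whether it can vanish for any other reason. She showed that it cannot when the equilibrium measure is a product measure whose marginal has a separable $L^2$ space. The core of her proof is a static theorem: a centered local function with zero asymptotic variance is a gradient. It is obtained by expanding in a product basis, so it does not cover interacting equilibria such as the Ising model.

In this paper we prove the static theorem, in a quantitative form, for all translation invariant Gibbs measures with absolutely summable potentials (Theorem \ref{thm:main}). No assumption is made on the spin space, and critical points and phase coexistence are included. For unbounded potentials of finite range the same holds with a measurable local primitive, which need not be square integrable (Theorem \ref{thm:unbounded}).

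For an interacting equilibrium it is not clear that a gradient dynamics exists at all. In one dimension, Nagahata \cite{N} constructed one for every finite range lattice gas. In higher dimensions the gradient condition is known to be very restrictive, and examples are hard to find (see \cite{KLS}, \cite[Part II, Section 2.4]{Sp} and \cite[Section 3.3.5]{DC}). We prove that for the Ising model in $d\ge2$ there is none, however large the range of the rates (Theorem \ref{thm:ising}). We know of no earlier result of this kind for rates of arbitrary finite range. Together with Theorem \ref{thm:main}, it shows that the dynamical part never vanishes for this model.

Several ingredients have a history. Positivity of the asymptotic variance under a Gibbs measure goes back to the work of Dobrushin and Nakhapetian \cite{DN} on strong convexity of the pressure, which followed Griffiths and Ruelle \cite{GR}. For finitely many spin values in $d=1$, the link between zero variance and coboundaries is part of Liv\v{s}ic theory (see \cite{PP}). We claim no novelty for the qualitative statement in these classical cases. The point of Theorem \ref{thm:main} is an explicit bound, with a local $L^2$ primitive, on the whole absolutely summable class. Its proof combines a martingale--coboundary decomposition in the manner of Gordin \cite{Go} with a random cluster expansion in the manner of Edwards and Sokal \cite{ES}. In the proof of Theorem \ref{thm:ising} we show that the transfer matrix has no local conserved quantity. The idea of examining the longest terms of such a quantity is due to Shiraishi \cite{Sh}, and Chiba \cite{Ch1,Ch2} applied it to quantum Ising Hamiltonians. Here it is combined with an argument on the degree in the fugacity.

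Section \ref{sec:setting} contains the setting, the main result and two counterexamples. Theorems \ref{thm:main} and \ref{thm:unbounded} are proved in Section \ref{sec:proof}. Section \ref{sec:ising} is devoted to the Ising lattice gas.

\section{Setting and main result}\label{sec:setting}

Let $(X,\mathcal F,\nu)$ be any probability space, and put $\Omega=X^{\Z^d}$ and $\pi=\nu^{\Z^d}$. We write $|x|=\max_\alpha|x_\alpha|$ and $B_n=\{x\in\Z^d;\ |x|\le n\}$. The shifts are $(\tau_x\eta)_y=\eta_{x+y}$ and $\tau_xf=f\circ\tau_x$, and $\tau^\alpha=\tau_{e_\alpha}$. A measurable function $f$ is \emph{local} if it depends only on the coordinates in some $B_s$. The least such $s$ is denoted by $s_f$.

A \emph{potential} is a family $\Phi=(\Phi_A)$ of real measurable functions, indexed by the finite non-empty sets $A\subset\Z^d$, such that $\Phi_A$ depends only on $\eta_A$ and $\Phi_{A+x}=\tau_x\Phi_A$. It is \emph{absolutely summable} if
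\[
\|\Phi\|:=\sum_{A\ni0}\|\Phi_A\|_\infty<\infty ,
\]
and it has \emph{finite range} if $\Phi_A=0$ whenever the diameter of $A$ is large enough. A probability measure $\mu$ on $\Omega$ is a \emph{Gibbs measure} for $\Phi$ if, for every finite $\Lambda$, the conditional law of $\eta_\Lambda$ given the other coordinates has a density proportional to $\exp(-\sum_{A\cap\Lambda\ne\emptyset}\Phi_A)$ with respect to $\nu^\Lambda$. Product measures correspond to $\Phi=0$.

Fix a translation invariant probability measure $\mu$, with expectation $\la\cdot\ra$. Let $\D$ be the space of local functions in $L^2(\mu)$. The gradient space is
\[
\G=\{\Div g;\ g\in\D^d\},\qquad \Div g=\sum_{\alpha=1}^d(\tau^\alpha g_\alpha-g_\alpha).
\]
For $f,h\in\D$ put
\[
\sigma^2(f)=\liminf_{N\to\infty}\frac1{|B_N|}\Var_\mu\Big(\sum_{x\in B_N}\tau_xf\Big),
\qquad
\la f|h\ra=\sum_{x\in\Z^d}\Cov_\mu(f,\tau_xh),
\]
the latter when the series converges absolutely. If $\la f|f\ra$ is defined, it equals $\sigma^2(f)$. We say that $\mu$ has \emph{summable covariances} if $\la f|h\ra$ is defined for all $f,h\in\D$. This is a standing assumption in \cite{Sa}, but we do not make it unless we say so.

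As in \cite{Sa}, the dynamics has the formal generator $\sum_{x,y}L_{x,y}$. The linear operators $L_{x,y}=L_{y,x}:\D\to\D$ are translation covariant, symmetric and non-positive in $L^2(\mu)$, and they vanish unless $0<|x-y|\le R$. We require that $L_{x,y}f=0$ when $f$ depends neither on $\eta_x$ nor on $\eta_y$, as is the case in all the examples of \cite{Sa}. The conserved quantity $\xi_x=\xi(\eta_x)\in\D$ satisfies $L_{x,y}(\xi_x+\xi_y)=0$. The current in the direction $\ell\in\R^d$ is
\[
j_\ell=2\sum_x(\ell\cdot x)L_{0,x}\xi_0 ,
\]
and the \emph{gradient condition} means that $j_\ell\in\G$ for all $\ell$.

By symmetry of the operators, $\la j_\ell f\ra=0$ whenever $f\in\D$ does not depend on the coordinates in $B_R$. Thus $\la j_\ell\ra=0$, and $\la j_\ell|f\ra$ is a finite sum for every $f\in\D$. We can therefore define, without any mixing assumption,
\[
\K(\ell)=\sup_{f\in\D}\big\{2\la j_\ell|f\ra-\mathcal E(f)\big\}\ge0,
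\qquad
\mathcal E(f)=-\sum_x\la\Gamma_f\,L_{0,x}\Gamma_f\ra ,
\]
where $\Gamma_f=\sum_{|y|\le s_f+R}\tau_yf$. The variational form of the Green--Kubo formula (see \cite{Sp,Sa}) says that $\ell\cdot(D^s-D)\ell$ is a positive multiple of $\K(\ell)$. So whenever that formula holds, $D=D^s$ if and only if $\K\equiv0$. We state our results in terms of $\K$.

The first two lemmas are the corresponding lemmas of \cite{Sa}, adapted to this setting.

\begin{lemma}\label{lem:easy}
If $j_\ell\in\G$, then $\la j_\ell|j_\ell\ra=0$. If in addition $\mu$ has summable covariances, then $\K(\ell)=0$.
\end{lemma}
\begin{proof}
Let $j_\ell=\Div g$. The finite sum $\la j_\ell|g_\alpha\ra$ is unchanged when $g_\alpha$ is shifted, so $\la j_\ell|\Div g\ra=0$. With summable covariances, the same argument gives $\la\Div g|f\ra=0$ for all $f\in\D$, and $\mathcal E\ge0$.
\end{proof}

\begin{lemma}\label{lem:zero}
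If $\K(\ell)=0$, then $\sigma^2(j_\ell)=\la j_\ell|j_\ell\ra=0$.
\end{lemma}
\begin{proof}
The test function $\varepsilon j_\ell$ gives $2\varepsilon\la j_\ell|j_\ell\ra\le\varepsilon^2\mathcal E(j_\ell)$ for all $\varepsilon>0$.
\end{proof}

The main theorem concerns only the measure.

\begin{theorem}\label{thm:main}
Let $\mu$ be a translation invariant Gibbs measure for an absolutely summable potential $\Phi$. Let $f\in\D$ and $s=s_f$. Then there are $c\in\R$ and $g\in\D^d$, depending only on the coordinates in $B_{2s}$, such that
\begin{equation}\label{eq:main}
\big\la(f-c-\Div g)^2\big\ra\le e^{4(4s+1)^d\|\Phi\|}\,\sigma^2(f).
\end{equation}
In particular, if $\la f\ra=0$ and $\sigma^2(f)=0$, then $f\in\G$. If $\mu$ has summable covariances, the kernel of $\la\cdot|\cdot\ra$ in $\D$ is $\R\oplus\G$.
\end{theorem}

The case $\Phi=0$ gives \cite[Theorem 1]{Sa} without the separability assumption. Combining Theorem \ref{thm:main} with the two lemmas, we obtain the following.

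\begin{corollary}\label{cor:main}
Let $\mu$ be as in Theorem \ref{thm:main}. For every $\ell\in\R^d$,
\[
\K(\ell)=0\ \Longrightarrow\ \la j_\ell|j_\ell\ra=0\ \Longleftrightarrow\ j_\ell\in\G .
\]
If $\mu$ has summable covariances, the three conditions are equivalent. In particular, under the standing assumptions of \cite{Sa}, $D=D^s$ if and only if the gradient condition holds.
\end{corollary}

Interacting Ginzburg--Landau fields usually have unbounded potentials. They are covered by the next theorem, which applies to the current through Lemma \ref{lem:zero}.

\begin{theorem}\label{thm:unbounded}
Let $\mu$ be a translation invariant Gibbs measure for a finite range potential, not necessarily bounded. Let $f\in\D$ satisfy $\la f\ra=0$ and $\sigma^2(f)=0$. Then $f=c+\Div g$ almost surely, for some $c\in\R$ and some measurable local functions $g_1,\dots,g_d$. Moreover, $f\in\G$ in each of the following cases:
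\begin{itemize}
\item $f$ is bounded;
\item $X\subset\R^m$, $f$ has polynomial growth, and both $\nu$ and the law of $\eta_0$ under $\mu$ have finite moments of all orders.
\end{itemize}
\end{theorem}

The first example shows that the Gibbs property cannot be replaced by a mixing condition, either in Theorem \ref{thm:main} or in its corollary.

\begin{example}
Let $(\zeta_x)_{x\in\Z}$ be independent Bernoulli variables with mean $\theta\in(0,1)$, $\theta\ne1/2$. Let $\mu$ be the law of $\eta_x=\zeta_{x+1}-\zeta_x$, which is one-dependent. Regard the values $\pm1$ as particles, which jump to empty neighbouring sites. A particle $+1$ jumps to the right at rate $1-\theta$ and to the left at rate $\theta$, and for a particle $-1$ the two rates are interchanged. This amounts to resampling $\zeta_x$ at rate $1$ when $\zeta_{x-1}\ne\zeta_{x+1}$, so $\mu$ is reversible. The quantity $\xi_x=|\eta_x|$ is conserved. Since the signs of the particles alternate, almost surely
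\[
2L_{0,1}\xi_0=(2\theta-1)\eta_0+\tau_1u-u,\qquad
u=\theta\mathbf 1_{\{\eta_0=1\}}+(1-\theta)\mathbf 1_{\{\eta_0=-1\}} .
\]
Hence $j_1\in2(2\theta-1)\eta_0+\G$. As $\eta_0=\zeta_1-\zeta_0$, we have $\la j_1|f\ra=0$ for all $f\in\D$, and so $\K\equiv0$. Suppose that $\eta_0=\tau_1g-g$ with $g\in\D$. Then $g-\zeta_0$ is a shift invariant function of $\zeta$, hence a constant. This is impossible, because $\zeta_0$ takes both values with positive probability on the event that $\eta$ vanishes on $B_{s_g}$. Thus the gradient condition fails.
\end{example}

The second example shows that the conclusion $f\in\G$ can fail in Theorem \ref{thm:unbounded} without an additional hypothesis.

\begin{example}
Let $X=\{1,2,\dots\}$. Let $\mu$ be the reversible Markov chain whose two-site law $q(a,a')$ is proportional to $(a+a')^{-2}e^{-|a-a'|}$, and let $\nu$ be its marginal. Then $\mu$ is Gibbs for the nearest neighbour potential $-\log(q/\nu\otimes\nu)$. The function $f=\eta_1-\eta_0$ is in $\D$, while $\eta_0\notin L^2(\mu)$. The spectral theorem and the bound $1-t^n\le n(1-t)$ on $[-1,1]$ give
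\[
\la(\varphi(\eta_n)-\varphi(\eta_0))^2\ra\le n\la(\varphi(\eta_1)-\varphi(\eta_0))^2\ra
\]
for bounded $\varphi$, and by truncation for $\varphi(a)=(a-k)^+$. Since $a-\varphi(a)$ is bounded, $\sigma^2(f)\le\la(\varphi(\eta_1)-\varphi(\eta_0))^2\ra$, which tends to $0$ as $k\to\infty$. But every local primitive of $f$ is $\eta_0$ plus a constant, so $f\notin\G$.
\end{example}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unbounded}}\label{sec:proof}

We first reduce $f$, modulo constants and gradients, to a normal form $\Pi f$ that is defined by the product measure $\pi$. We then bound $\sigma^2(f)$ from below by the norm of $\Pi f$. Throughout this section $s=s_f$ and
\[
F=\sum_{y\in B_s}\tau_yf .
\]
This sum contains all the shifts of $f$ that depend on $\eta_0$, and it depends only on the coordinates in $B_{2s}$.

\subsection{A normal form}

Order $\Z^d$ lexicographically. For $A\subset\Z^d$, let $\nu_A$ be the operator that integrates the coordinates in $A$ against $\nu$. Write $\nu_y$ and $\nu_{>y}$ when $A=\{y\}$ and $A=\{x;\ x>y\}$. Put
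\[
\Delta_y=\nu_{>y}(1-\nu_y),\qquad \Pi f=\Delta_0F .
\]

\begin{lemma}\label{lem:normal}
Let $f\in L^1(\pi)$ be local. Then $f=\pi(f)+\Pi f+\Div g$, $\pi$-almost surely, where each $g_\alpha$ is a finite linear combination of functions $\tau_w\nu_Af$ with $w\in B_s$.
\end{lemma}
\begin{proof}
By telescoping, $f-\pi(f)=\sum_{y\in B_s}\Delta_yf$. The order is translation invariant, so $\tau_{-y}\Delta_yf=\Delta_0\tau_{-y}f$. Hence
\[
f-\pi(f)-\Pi f=\sum_{y\in B_s}(1-\tau_{-y})\Delta_yf .
\]
Summing along a lattice path in $B_s$ from $-y$ to $0$, we can write $1-\tau_{-y}$ as a sum of operators $\pm(\tau^\alpha-1)\tau_w$ with $w\in B_s$.
\end{proof}

\subsection{Absolutely summable potentials}

Let $\|\Phi\|<\infty$. Since $|\sum_{A\cap\Lambda\ne\emptyset}\Phi_A|\le|\Lambda|\,\|\Phi\|$, the marginal $\mu_\Lambda$ of $\mu$ on a finite set $\Lambda$ satisfies
\begin{equation}\label{eq:density}
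e^{-2|\Lambda|\|\Phi\|}\le\frac{d\mu_\Lambda}{d\nu^\Lambda}\le e^{2|\Lambda|\|\Phi\|}.
\end{equation}
In particular, $\D$ is also the space of local functions in $L^2(\pi)$.

\begin{proposition}\label{prop:lower}
For $f\in\D$ we have $\sigma^2(f)\ge e^{-2|B_{2s}|\|\Phi\|}\,\pi\big((\Pi f)^2\big)$.
\end{proposition}
\begin{proof}
Let $N\ge s$, $S=\sum_{x\in B_N}\tau_xf$ and $\Lambda=B_{N+s}$. Fix the configuration outside $\Lambda$, and let $\gamma$ be the conditional law of $\eta_\Lambda$. Since $\Var_\mu(S)$ is at least the mean of $\Var_\gamma(S)$, it suffices to bound the latter uniformly in the boundary condition.

For each finite set $A$ that meets $\Lambda$, put
\[
u_A=\exp(\|\Phi_A\|_\infty-\Phi_A)-1,\qquad\text{so that}\quad 0\le u_A\le e^{2\|\Phi_A\|_\infty}-1 .
\]
These upper bounds are summable. The density of $\gamma$ is proportional to
\[
\prod_A(1+u_A)=\sum_\omega\prod_{A\in\omega}u_A ,
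\]
where $\omega$ runs over the finite families of such sets. Let $P$ be the probability measure on pairs $(\eta_\Lambda,\omega)$ that is proportional to $\prod_{A\in\omega}u_A(\eta)\,\nu^\Lambda(d\eta)$. Its first marginal is $\gamma$. Let $I=\Lambda\setminus\bigcup_{A\in\omega}A$ be the set of uncovered sites. We use two properties of $P$.

First, given $\eta$, the events $\{A\notin\omega\}$ are independent and have probabilities $(1+u_A)^{-1}$. Hence, for $C\subset\Lambda$,
\begin{equation}\label{eq:free}
P(C\subset I)\ge\prod_{A\cap C\ne\emptyset}e^{-2\|\Phi_A\|_\infty}\ge e^{-2|C|\|\Phi\|}.
\end{equation}

Second, the weight $\prod_{A\in\omega}u_A$ does not involve $\eta_I$. So, given $\omega$ and $\eta_{\Lambda\setminus I}$, the law of $\eta_I$ is $\nu^I$. By orthogonality of martingale differences,
\[
\Var_P(S\mid\omega,\eta_{\Lambda\setminus I})
=\sum_{x\in I}\int\big(\nu_{\{y\in I;\,y>x\}}(1-\nu_x)S\big)^2\,d\nu^I .
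\]
Suppose that $x\in B_{N-s}$ and $x+B_{2s}\subset I$. Then $(1-\nu_x)S=\tau_x(1-\nu_0)F$, which depends only on coordinates in $x+B_{2s}\subset I$. The function in parentheses is therefore $\tau_x\Pi f$, and the term indexed by $x$ equals $\pi((\Pi f)^2)$. We discard the other terms, take expectations and use \eqref{eq:free}. This gives
\[
\Var_\gamma(S)\ge|B_{N-s}|\,e^{-2|B_{2s}|\|\Phi\|}\,\pi\big((\Pi f)^2\big).
\]
Divide by $|B_N|$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c=\pi(f)$ and $g$ as in Lemma \ref{lem:normal}. The $g_\alpha$ lie in $L^2(\pi)$ and depend only on the coordinates in $B_{2s}$, so they belong to $\D$. By \eqref{eq:density},
\[
\la(f-c-\Div g)^2\ra=\la(\Pi f)^2\ra\le e^{2|B_{2s}|\|\Phi\|}\,\pi\big((\Pi f)^2\big).
\]
Proposition \ref{prop:lower} now gives \eqref{eq:main}. If $\sigma^2(f)=0$, then $f=c+\Div g$, and taking expectations shows that $c=\la f\ra$. With summable covariances, constants and gradients clearly lie in the kernel of $\la\cdot|\cdot\ra$.
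\end{proof}

\subsection{Unbounded potentials}

Here $f$ need not be $\pi$-integrable, so we need a substitute for Lemma \ref{lem:normal}. For $\eta,\omega\in\Omega$, let $\eta^{C,\omega}$ agree with $\omega$ on $C$ and with $\eta$ elsewhere. For a finite set $A$ put
\[
\nabla_Af(\eta,\omega)=\sum_{C\subset A}(-1)^{|C|}f(\eta^{C,\omega}).
\]
This vanishes if $f$ does not depend on some coordinate in $A$. In the next lemma, ``almost everywhere'' refers to $\pi$ or to $\pi\otimes\pi$.

\begin{lemma}\label{lem:meas}
Let $f$ be a measurable local function such that
\begin{equation}\label{eq:null}
\sum_x\nabla_{\{0\}}\tau_xf=0\quad\text{almost everywhere.}
\end{equation}
Then $f=c+\Div g$ almost everywhere, with $c\in\R$ and $g_\alpha$ measurable and local.
\end{lemma}
\begin{proof}
Call a non-empty set $A$ \emph{active} if $\nabla_Af$ is not almost everywhere zero. Active sets are contained in $B_s$. If there are none, $f$ is almost everywhere constant. Otherwise, let $A$ be an active set of maximal size.

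Shifting \eqref{eq:null} and taking further differences gives $\sum_x\nabla_A\tau_xf=0$ almost everywhere. By maximality, $\nabla_{A\cup\{y\}}\tau_xf=0$ almost everywhere for $y\notin A$, so $\nabla_A\tau_xf$ depends almost everywhere only on $(\eta_A,\omega_A)$. By Fubini's theorem we can fix $\omega$ so that the functions $h_x=\nabla_A\tau_xf(\cdot,\omega)$ depend almost everywhere only on $\eta_A$ and satisfy $\sum_xh_x=0$ almost everywhere. Note that $h_x=0$ unless $A-x\subset B_s$. Also $\nabla_Ah_x=\nabla_A\tau_xf$, because each term of $h_x-\tau_xf$ is independent of some coordinate in $A$.

Put $f'=f-\sum_x\tau_{-x}h_x$. Then $f-f'=\sum_x(\tau_{-x}h_x-h_x)$ is the divergence of measurable local functions. Hence $f'$ satisfies \eqref{eq:null}, and it depends only on the coordinates in $B_s$. If $|A'|\ge|A|$, then $\nabla_{A'}\tau_{-x}h_x=0$ unless $A'=A-x$. So no translate of $A$ is active for $f'$, and no new active set of size at least $|A|$ appears. After finitely many such steps no active set is left.
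\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
The conditional densities are strictly positive, so $\mu$ and $\pi$ have the same local null sets. Choose an integer $k$ larger than $2s$ and larger than the range of $\Phi$, and let $\Lambda=k\Z^d\cap B_{N-s}$. Given the coordinates outside $\Lambda$, the variables $(\eta_x)_{x\in\Lambda}$ are independent. The sum $\sum_{x\in B_N}\tau_xf$ equals $\sum_{x\in\Lambda}\tau_xF$ plus terms that do not depend on $\eta_\Lambda$, and $\tau_xF$ depends on no site of $\Lambda$ other than $x$. Therefore
\[
\sigma^2(f)\ge k^{-d}\,\big\la\Var_\mu(F\mid\eta_y,\ y\ne0)\big\ra .
\]
The conditional law of $\eta_0$ is equivalent to $\nu$, so $\sigma^2(f)=0$ implies \eqref{eq:null}. Lemma \ref{lem:meas} gives the first assertion.

In the two listed cases $f\in L^1(\pi)$, and \eqref{eq:null} gives $\Pi f=0$. The functions $g_\alpha$ of Lemma \ref{lem:normal} are then bounded or of polynomial growth, so they belong to $\D$. Taking expectations shows that the constant is $0$.
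\end{proof}

\section{Application to the Ising lattice gas}\label{sec:ising}

Let $X=\{0,1\}$, and consider the formal Hamiltonian
\[
H(\eta)=-J\sum_{x\sim y}\eta_x\eta_y-\lambda\sum_x\eta_x ,
\]
where the first sum is over unordered nearest neighbour pairs. An \emph{exchange dynamics} is given by
\[
L_{x,y}f=\tfrac12c(x,y,\eta)\big(f(\eta^{x,y})-f(\eta)\big),
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ interchanged. The rates $c(x,y,\cdot)=c(y,x,\cdot)\ge0$ are local and translation covariant, vanish for $|x-y|>R$, and satisfy detailed balance:
\[
c(x,y,\eta^{x,y})=c(x,y,\eta)\,e^{H(\eta^{x,y})-H(\eta)} .
\]
This condition does not involve $\lambda$. The rates may be degenerate and need not respect any lattice symmetry other than translations. With $\xi_x=\eta_x$, the current is
\[
j_\ell=\sum_x(\ell\cdot x)\,c(0,x,\eta)(\eta_x-\eta_0).
\]

\begin{theorem}\label{thm:ising}
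Let $d\ge2$, $J\ne0$ and $\ell\in\R^d$. Suppose that $c(0,x,\eta)(\eta_x-\eta_0)\ne0$ for some $\eta$ and some $x$ with $\ell\cdot x\ne0$. Then $j_\ell\notin\G$. Consequently $\K(\ell)>0$ for every $\lambda$ and every translation invariant Gibbs measure for $H$.
\end{theorem}

The hypothesis says only that particles can move in the direction $\ell$. If the nearest neighbour rates are positive, it holds for all $\ell\ne0$, and then $D^s-D$ is positive definite whenever the variational formula applies. The theorem is false for $J=0$, by simple exclusion, and for $d=1$, by \cite{N}.

A gradient current produces a sum of local matrices that commutes with the transfer matrix at every fugacity. We first show that such a sum must be scalar.

\subsection{Matrices commuting with the transfer matrix}

Let $N\ge12$, $\T=(\Z/N\Z)^{d-1}$ and $b=e^J\ne1$. We consider real matrices indexed by $\zeta\in\{0,1\}^\T$, that is, tensor products of $2\times2$ matrices over the sites of $\T$ and their linear combinations. For $z>0$, let $P_z$ be the diagonal matrix with entries $z^{|\zeta|}b^{e(\zeta)}$. Here $|\zeta|$ is the number of particles and $e(\zeta)$ is the number of occupied nearest neighbour pairs. The transfer matrix is
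\[
T_z=P_z\,M^{\otimes\T},\qquad M=\begin{pmatrix}1&1\\1&b\end{pmatrix}.
\]
It is invertible because $b\ne1$.

A \emph{word} is a tensor product over $\T$ of the \emph{letters}
\[
1,\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E^+=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
E^-=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The words form a basis. The \emph{support} of a word is the set of sites whose letter is not $1$. Its \emph{charge} is the number of letters $E^+$ minus the number of letters $E^-$. A matrix has charge $\ge k$ (or $\le k$) if all the words in its expansion do. For $S\subset\T$, we write $Z_S$ and $E^\pm_S$ for the word with the given letter on $S$ and $1$ elsewhere. Define
\[
V(Q)=M^{\otimes\T}Q\,(M^{\otimes\T})^{-1},\qquad U(Q)=P_1^{-1}QP_1 .
\]
For a word $w$ of charge $k$ we have $P_z^{-1}wP_z=z^{-k}U(w)$.

The maps $U^{\pm1}$ preserve the positions of the letters $E^+$ and $E^-$, and hence the charge. They alter the other letters only at sites adjacent to these positions. The maps $V^{\pm1}$ act site by site and preserve both the identity and the trace, so they preserve supports. Moreover,
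\[
MZM^{-1}=\frac1{b-1}\begin{pmatrix}b+1&-2\\2b&-b-1\end{pmatrix},
\]
and $M^{-1}ZM$ is the transpose of this matrix. Therefore
\begin{equation}\label{eq:VZ}
\text{both $E^+_S$ and $E^-_S$ occur in $V(Z_S)$ and in $V^{-1}(Z_S)$.}
\end{equation}

Split $\T$ into \emph{layers} according to its first coordinate. If $d=2$, a layer is a single site. Apart from the identity, we shall only meet words supported in fewer than $N/2$ consecutive layers. The support of such a word has a first layer $p$ and a last layer $q\ge p$, defined up to a common shift by $N$. These are the two \emph{ends} of the word. An end is \emph{diagonal} if it contains no letter $E^\pm$. Put
\[
l=\begin{cases}p+\frac12&\text{if layer $p$ is diagonal,}\\ p&\text{otherwise,}\end{cases}
\qquad
r=\begin{cases}q-\frac12&\text{if layer $q$ is diagonal,}\\ q&\text{otherwise.}\end{cases}
\]
The \emph{length} of the word is $r-l$. Its \emph{$V$-cell} is $(\lfloor l\rfloor,\lceil r\rceil)=(p,q)$, and its \emph{$U$-cell} is $(\lceil l\rceil,\lfloor r\rfloor)$. The \emph{width} of a cell is its second entry minus its first.

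The maps $V^{\pm1}$ preserve $V$-cells, and the maps $U^{\pm1}$ preserve $U$-cells. To see the latter, note that $\lceil l\rceil=a$ means three things: the layers before $a-1$ are trivial, layer $a-1$ contains no $E^\pm$, and either layer $a$ contains some $E^\pm$ or layer $a-1$ is non-trivial. If layer $a$ contains some $E^\pm$, these properties clearly persist. If it does not, $U^{\pm1}$ leaves the layers up to $a-1$ unchanged. The other end is symmetric.

The possible lengths in a cell of width $k\ge0$ are as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & no diagonal end & one diagonal end & two diagonal ends\\ \hline
$V$-cell & $k$ & $k-\frac12$ & $k-1$\\
$U$-cell & $k$ & $k+\frac12$ & $k+1$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:grow}
Let $Y\ne0$ be a combination of words of length $k$, each supported in at most $N/4$ consecutive layers.
\begin{itemize}
\item[(a)] If these words have no diagonal end, then $U(Y)$ and $U^{-1}(Y)$ contain words of length $k+1$.
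\item[(b)] If these words have two diagonal ends, then $V(Y)$ and $V^{-1}(Y)$ contain words of length $k+1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume that all the words have the same positions of $E^+$ and of $E^-$, and hence the same ends $p,q$. Then $U^{\pm1}(Y)=\varphi\otimes Y'\otimes\varphi'$. Here $Y'\ne0$ is the conjugate of $Y$ by the factors of $P_1$ that come from bonds within the layers $p,\dots,q$. The matrix $\varphi$ acts on layer $p-1$. It is the product of one factor $\operatorname{diag}(1,b)$ or $\operatorname{diag}(1,b^{-1})$ for each letter $E^\pm$ in layer $p$, so it is diagonal and not scalar. The same holds for $\varphi'$ on layer $q+1$. Hence some word in $U^{\pm1}(Y)$ has the diagonal ends $p-1$ and $q+1$, and its length is $k+1$.

(b) We may assume that all the words have the same support. Then $Y=Z_S\otimes u\otimes Z_{S'}$ with $u\ne0$, or $Y$ is a multiple of $Z_S$ if there is only one layer. By \eqref{eq:VZ}, $V^{\pm1}(Y)$ contains a word in the same $V$-cell with no diagonal end.
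\end{proof}

\begin{lemma}\label{lem:charge}
If $u$ has charge $\ge1$ and $V(u)$ has charge $\le-1$, then $u=0$.
\end{lemma}
\begin{proof}
Write
\[
M=M_-M_+,\qquad M_-=\begin{pmatrix}1&1/b\\0&1\end{pmatrix},\quad M_+=\begin{pmatrix}1-1/b&0\\1&b\end{pmatrix},
\]
and correspondingly $V=V_-V_+$. The map $V_+$ never lowers the charge of a letter, and $V_-^{-1}$ never raises it. Thus $V_+(u)=V_-^{-1}(V(u))$ has charge $\ge1$ and also charge $\le-1$, so it is zero.
\end{proof}

\begin{proposition}\label{prop:scalar}
Let $Q(z)$ be a Laurent polynomial in $z$ whose coefficients are combinations of words, each supported in at most $N/4$ consecutive layers. If $Q(z)$ commutes with $T_z$ for all $z>0$, then $Q(z)$ is a multiple of the identity.
\end{proposition}
\begin{proof}
Subtract the identity component, and suppose that $Q\ne0$. The commutation relation says that
\[
W:=V(Q)=P_z^{-1}QP_z .
\]
Writing $Q_k$ and $W_k$ for the parts of charge $k$, we have $W_k=z^{-k}U(Q_k)$. Let $h$ be the largest length of a word that occurs in $Q$ or in $W$.

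\emph{Step 1: $h$ is not an integer.} Suppose that it is, and take a word of length $h$ in one of $Q,W$. If it has no diagonal end, its $U$-cell has width $h$. By maximality of $h$, all the words that occur in this cell have no diagonal end. Lemma \ref{lem:grow}(a), applied to one charge and one power of $z$, then gives a word of length $h+1$ in the other of $Q,W$. This is impossible. If the word has two diagonal ends, we use its $V$-cell and Lemma \ref{lem:grow}(b) in the same way.

So $h\in\{\frac12,\frac32,\dots\}$. Let $Q^h$ and $W^h$ be the parts of length $h$. Let $\deg$ denote the highest power of $z$, with $\deg0=-\infty$.

\emph{Step 2: for every charge $k$,}
\begin{equation}\label{eq:deg}
\deg W^h_k=\deg Q^h_k-k .
\end{equation}
Let $Y$ be the part of $Q_k$ in the $U$-cells of width $h-\frac12$. These cells contain all the words of length $h$, and $z^{-k}U(Y)$ is the corresponding part of $W_k$. Let $Y'$ be a non-zero coefficient of the Laurent polynomial $Y$. Neither $Y'$ nor $U(Y')$ contains a word of length $h+\frac12$. By Lemma \ref{lem:grow}(a), neither can then consist only of words of length $h-\frac12$. So both contain words of length $h$. It follows that $\deg Q^h_k=\deg Y$ and $\deg W^h_k=\deg Y-k$.

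\emph{Step 3: the contradiction.} Consider the part of $Q$ in the $V$-cells of width $h+\frac12\ge1$. These cells contain all the words of length $h$, and $V$ maps this part to the corresponding part of $W$. In particular it is non-zero. Let $n$ be its degree, and let $Y\ne0$ now denote its coefficient of $z^n$. Then $Q^h$ and $W^h$ have degree at most $n$, and their coefficients of $z^n$ are the parts of length $h$ of $Y$ and $V(Y)$. By \eqref{eq:deg}, $\deg Q^h_k<n$ for $k<0$ and $\deg W^h_k<n$ for $k>0$. Therefore
\begin{equation}\label{eq:sign}
\begin{aligned}
&\text{the words of length $h$ in $Y$ have charge $\ge0$,}\\
&\text{the words of length $h$ in $V(Y)$ have charge $\le0$.}
\end{aligned}
\end{equation}

Since $V$ preserves supports, we may assume that all the words of $Y$ lie in one $V$-cell and have the same supports $S$ and $S'$ in their first and last layers. We write $Y$ as a tensor over the first layer, the intermediate layers (if any) and the last layer. Put $\tilde Z_S=V^{-1}(Z_S)$, and define $\tilde Z_{S'}$ in the same way. Neither $Y$ nor $V(Y)$ contains a word of length $h+\frac12$, so every word in either of them has a diagonal end. This means that $Y$ has both of the forms
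\[
Z_S\otimes(\cdots)+(\cdots)\otimes Z_{S'}\qquad\text{and}\qquad
\tilde Z_S\otimes(\cdots)+(\cdots)\otimes\tilde Z_{S'} .
\]
By \eqref{eq:VZ}, $Z_S$ and $\tilde Z_S$ are linearly independent, and so are $Z_{S'}$ and $\tilde Z_{S'}$. Extending these pairs to bases and comparing the two forms, we find
\begin{align*}
Y&=Z_S\otimes u\otimes\tilde Z_{S'}+\tilde Z_S\otimes u'\otimes Z_{S'},\\
V(Y)&=V(Z_S)\otimes V(u)\otimes Z_{S'}+Z_S\otimes V(u')\otimes V(Z_{S'})
\end{align*}
for some matrices $u,u'$ on the intermediate layers. If there are no such layers, $u$ and $u'$ are scalars, which have charge $0$.

By \eqref{eq:VZ}, the words of $Y$ with ends $Z_S$ and $E^-_{S'}$ add up to a non-zero constant times $Z_S\otimes u\otimes E^-_{S'}$. They have length $h$, so \eqref{eq:sign} shows that $u$ has charge $\ge|S'|\ge1$. Likewise, the words of $V(Y)$ with ends $E^+_S$ and $Z_{S'}$ add up to a non-zero constant times $E^+_S\otimes V(u)\otimes Z_{S'}$. So $V(u)$ has charge $\le-|S|\le-1$. Lemma \ref{lem:charge} gives $u=0$. The same argument with the two ends interchanged gives $u'=0$. This contradicts $Y\ne0$.
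\end{proof}

\subsection{Proof of Theorem \ref{thm:ising}}

Suppose that $j_\ell=\Div g$ with $g\in\D^d$. A Gibbs measure charges every cylinder, so this identity holds pointwise. Choose $m\ge R$ such that $g$ and all the rates $c(0,x,\cdot)$ depend only on the coordinates in $B_m$. We work on the torus $(\Z/N\Z)^d$ with $N\ge20(m+1)$. Let $\eta^t\in\{0,1\}^\T$ be the configuration in the slice $\{y_1=t\}$, and let $n_t=|\eta^t|$. The Ising measure on the torus with fugacity $z=e^\lambda$ is proportional to $\prod_tT(\eta^t,\eta^{t+1})$, where $T=T_z$. Denote its expectation by $\la\cdot\ra_z$. Put
\[
\mathcal J=\sum_{y_1=0}\tau_yj_\ell,\qquad G=\sum_{y_1=0}\tau_yg_1 .
\]
The transverse differences cancel in the sum, so $\mathcal J=\tau^1G-G$.

For a function $f=\prod_{t=-k}^{k}f_t(\eta^t)$, regard each $f_t$ as a diagonal matrix and set
\[
\hat f=(T^{-k}f_{-k}T^{k})\,(T^{-k+1}f_{-k+1}T^{k-1})\cdots(T^{k}f_kT^{-k}).
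\]
Extend this definition linearly. It does not depend on $k$, and $\widehat{\tau^1f}=T\hat fT^{-1}$. Moreover,
\[
(T^{k+1}\hat f\,T^{k+1})(\eta^{-k-1},\eta^{k+1})
=\sum_{\eta^{-k},\dots,\eta^k}f(\eta)\prod_{t=-k-1}^{k}T(\eta^t,\eta^{t+1}).
\]
Take $f=\mathcal J$ and $k=m$. By detailed balance, the contribution of each bond to the right-hand side changes sign under the exchange across that bond. So the sum vanishes, and since $T$ is invertible, $\hat{\mathcal J}=0$. Hence $Q(z):=\hat G$ commutes with $T_z$.

The function $g_1$ is a polynomial in $(\eta_y)_{y\in B_m}$. Conjugation by $T^{\pm1}$ enlarges supports by at most one lattice step, and the entries of $T^{\pm1}$ are Laurent polynomials in $z$. So $Q(z)$ is a Laurent polynomial whose words are supported in at most $4m+1$ consecutive layers. By Proposition \ref{prop:scalar}, $Q(z)=\phi(z)\cdot1$ for a scalar Laurent polynomial $\phi$. Now
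\[
\la G\ra_z=\frac{\tr(Q\,T^N)}{\tr T^N}=\phi(z)
\]
is bounded on $(0,\infty)$, so $\phi$ is constant.

Put $\gamma(t)=\la Gn_t\ra_z-\la G\ra_z\la n_t\ra_z$. For $m<t<N-m$ we have
\[
\la Gn_t\ra_z=\frac{\tr(Q\,T^tn_tT^{N-t})}{\tr T^N}=\phi\,\la n_t\ra_z ,
\]
so $\gamma$ is supported in $[-m,m]$ modulo $N$. Also $\sum_t\gamma(t)=z\phi'(z)=0$. Let $\psi=\sum_{|t|\le m+1}t\,n_t$. Since $\la\mathcal Jn_t\ra_z=\gamma(t-1)-\gamma(t)$, summation by parts gives
\[
\la\mathcal J\psi\ra_z=\sum_t\gamma(t)=0 .
\]
On the other hand, $\psi(\eta)-\psi(\eta^{0,x})=x_1(\eta_x-\eta_0)$ for $|x|\le R$, so detailed balance gives
\[
\la\mathcal J\psi\ra_z=\frac{N^{d-1}}2\sum_x(\ell\cdot x)\,x_1\,\big\la c(0,x,\eta)(\eta_x-\eta_0)^2\big\ra_z .
\]
The last sum is therefore zero. The same argument applies with any coordinate $x_\alpha$ in place of $x_1$. Multiplying by $\ell_\alpha$ and summing over $\alpha$, we obtain
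\[
\sum_x(\ell\cdot x)^2\,\big\la c(0,x,\eta)(\eta_x-\eta_0)^2\big\ra_z=0 .
\]
Every term is non-negative and every configuration has positive probability. This contradicts the hypothesis, so $j_\ell\notin\G$. Corollary \ref{cor:main} then gives $\K(\ell)>0$. \qed

\begin{remark}
The proof uses the nearest neighbour form of $H$ through the factorization $T_z=P_zM^{\otimes\T}$ and through Lemma \ref{lem:grow}. We do not know whether Theorem \ref{thm:ising} extends to other finite range pair potentials in $d\ge2$. For those models, Corollary \ref{cor:main} reduces the strict inequality $\K(\ell)>0$ to the algebraic statement $j_\ell\notin\G$.
\end{remark}

\end{document}
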